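\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}
\title{A short computation of the kernel of formal polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Formal polylogarithms are linear forms on the enveloping algebra of the Lie algebra $\p_m$ of infinitesimal spherical pure braids. Alekseev, Howarth, Naef, Ren and \v{S}evera found explicit formulas for these forms, determined their joint kernel $J_m$, and computed $\mathfrak{k}_m=\p_m\cap J_m$ for $m=4,5$. We give short proofs of all three results. The first two follow from solving the Knizhnik-Zamolodchikov equation by power series in a single variable. The third follows from the Jacobi identity, by an argument which computes $\mathfrak{k}_m$ for every $m$.
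\end{abstract}

\section{Introduction}

Goncharov's multiple polylogarithms (polylogs) \cite{Gon95} are the series
\begin{equation}\label{eq:L}
L_a(y_1,\dots,y_N)=\sum_{0<k_1<\dots<k_N}\frac{y_1^{k_1}\cdots y_N^{k_N}}{k_1^{a_1}\cdots k_N^{a_N}},\qquad a\in\Z_{\geq1}^N.
\end{equation}
For suitable arguments $y_r$, they are iterated integrals on the moduli space $\mathcal{M}_{0,m}$, and so they determine linear forms on $U\p_m$, called formal polylogs. These forms enter Furusho's proof that associators satisfy the double shuffle relations \cite{Fur}. For more recent work in this direction, see \cite{HR,Mar,Ren}.

Alekseev, Howarth, Naef, Ren and \v{S}evera \cite{AHNRS} computed the formal polylogs, their joint kernel $J_m\subset U\p_m$, and the Lie algebras $\mathfrak{k}_m=\p_m\cap J_m$ for $m=4,5$. They start from the full de Rham differential of each polylog and convert it into a module structure by quadratic duality. To find $\mathfrak{k}_5$, they compare two Poincar\'e series, one of which comes from a long exact sequence in Lie algebra homology.

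In this note, we prove the same theorems without these tools. Instead of differentiating polylogs, we solve the Knizhnik-Zamolodchikov (KZ) equation in an induced module. One component of the equation gives a recursion, and its solution displays the series \eqref{eq:L} as coordinates in a basis of words. Instead of counting dimensions, we bring Lie words to a normal form by two rewriting rules. This works for all $m$. To our knowledge, $\mathfrak{k}_m$ has not been computed before for $m\geq6$.

Several ingredients come from earlier work. The recursion is the Frobenius method, and its outcome is the classical series expansion of hyperlogarithms \cite{Gon01}. Proposition \ref{prop:series} can be viewed as a piece of the factorization of the KZ solution into hyperlogarithm generating series, due to Brown \cite[Section 6]{Brown} (see also Oi and Ueno \cite{OU} for $m=5$). The commutation relations behind Lemma \ref{lem:insert} appear in \cite[Section 4]{AHNRS}. For $m=5$, the leading word argument of Lemma \ref{lem:indep} and the brackets \eqref{eq:bracket} appear in \cite[Section 6]{AHNRS}. The generators used there are those of Lazard elimination \cite{Reu}, and \cite{AHNRS} reports that Enriquez and Furusho can obtain one of the two Poincar\'e series by elimination. Our proofs rely only on the two standard facts, (A) and (B) below, which are needed to formulate the theorems.

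Section \ref{sec:results} fixes notation and states the theorems. Section \ref{sec:module} describes the induced module and the ideal $J_m$. In Section \ref{sec:polylogs}, we solve the KZ equation and obtain the formal polylogs and their kernel. In Section \ref{sec:lie}, we determine $\mathfrak{k}_m$.

\section{Background and main results}\label{sec:results}

Let $m=n+3$ with $n\geq1$. We use the labels $\alpha<1<\dots<n<\beta<\omega$, and put $\mathcal{T}=\{\alpha,1,\dots,n\}$. The graded Lie algebra $\p_m$ has generators $X_{ij}=X_{ji}$ ($i\neq j$) of degree one, and relations
$$
\sum_{j,\,j\neq i}X_{ij}=0,\qquad [X_{ij},X_{kl}]=0\quad(i,j,k,l\text{ distinct}).
$$
We abbreviate $X_i=X_{i\beta}$ for $1\leq i\leq n$ and $Z=X_{\beta\omega}$, and we call these $n+1$ elements \emph{letters}. The first standard fact is the following (see \cite{Ihara}).

\begin{itemize}
\item[(A)] The letters freely generate the kernel $\f=\f_{m-2}$ of the map $\p_m\to\p_{m-1}$ which forgets $\beta$. This map has a section $s$ whose image is generated by the $X_{ij}$ with $i,j\in\mathcal{T}$, $\{i,j\}\neq\{\alpha,n\}$.
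\end{itemize}
Thus $\p_m=\f\oplus s(\p_{m-1})$, and the PBW theorem gives
\begin{equation}\label{eq:PBW}
U\p_m=U\f\oplus U\p_m\,s(\p_{m-1}).
\end{equation}

On $\mathcal{M}_{0,m}$, we place the marked points at $z_\alpha=0$, $z_i=x_i\cdots x_n$, $z_\beta=1$, $z_\omega=\infty$. The KZ form is
$$
\Omega=\Omega_0+\sum_{i=1}^nX_i\,d\log(1-z_i),\qquad
\Omega_0=\sum_{i<j\text{ in }\mathcal{T}}X_{ij}\,d\log(z_j-z_i).
$$
Let $\mathcal{R}=\C[[x_1,\dots,x_n]][\log x_1,\dots,\log x_n]$. For a graded space $W$, a \emph{$W$-valued series} is an element of $\prod_d W_d\otimes\mathcal{R}$. Its \emph{constant term} is obtained by setting all $x_i$ and all $\log x_i$ to zero. The second standard fact is the construction of regularized iterated integrals (see \cite{Chen} and \cite[Sections 3 and 6]{Brown}).

\begin{itemize}
\item[(B)] There is a unique $U\p_m$-valued series $G$ with constant term $1$ such that $dG=\Omega G$. The map $\iota\colon l\mapsto l(G)$, from the graded dual $(U\p_m)^*$ to $\mathcal{R}$, is injective.
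\end{itemize}
The function $\iota(l)$ is the iterated integral of $l$ from the tangential base point at $x=0$ with tangent vector $(1,\dots,1)$. These are the conventions of \cite{AHNRS}.

For $N\geq0$, $a\in\Z_{\geq1}^N$ and any map $\kappa\colon\{1,\dots,N\}\to\{1,\dots,n\}$, set
\begin{align*}
w_{a,\kappa}&=Z^{a_N-1}X_{\kappa(N)}\cdots Z^{a_1-1}X_{\kappa(1)}\ \in U\f,\\
L_{a,\kappa}&=\sum_{0<k_1<\dots<k_N}\frac{z_{\kappa(1)}^{k_1}z_{\kappa(2)}^{k_2-k_1}\cdots z_{\kappa(N)}^{k_N-k_{N-1}}}{k_1^{a_1}\cdots k_N^{a_N}}\ \in\mathcal{R}.
\end{align*}
Both are equal to $1$ for $N=0$. Note that $L_{a,\kappa}$ is the series \eqref{eq:L} at $y_r=z_{\kappa(r)}/z_{\kappa(r+1)}$, where $\kappa(N+1)=\beta$. The \emph{formal polylogs} are the elements
$$
l_{a,\kappa}=\iota^{-1}(L_{a,\kappa}),\qquad \kappa\text{ non-decreasing},
$$
including the counit $l_\emptyset$ for $N=0$. Their existence will be part of the proof.

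The first two theorems are \cite[Theorems 2.1 and 2.2]{AHNRS}.

\begin{Th}\label{th:kernel}
Let $(X_i)$ be the two-sided ideal of $U\p_m$ generated by $X_i$. The formal polylogs have joint kernel
$$
J_m:=U\p_m\,s(\p_{m-1})+U\p_m\,Z+\sum_{1\leq i<j\leq n}(X_i)(X_j).
$$
\end{Th}

\begin{Th}\label{th:formula}
The form $l_{a,\kappa}$ is zero on the second summand of \eqref{eq:PBW}. On the first summand, $(-1)^Nl_{a,\kappa}$ is the coefficient of the word $w_{a,\kappa}$.
\end{Th}

A \emph{Lie word} is an iterated bracket of letters. We say that Lie words $p$ and $q$ are \emph{linked} if each of them contains a letter $X_i$ whose index is smaller than that of some letter $X_j$ of the other. Let $\mathfrak{r}_m\subset\f$ be the span of the brackets $[p,q]$ of linked Lie words.

\begin{Th}\label{th:lie}
For every $m\geq4$, the Lie algebra $\mathfrak{k}_m=\p_m\cap J_m$ is given by
$$
\mathfrak{k}_m=\C Z\oplus\mathfrak{r}_m\oplus s(\p_{m-1}).
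$$
\end{Th}

For $m=4$, no two Lie words are linked, and $\p_3=0$. For $m=5$, two Lie words are linked exactly when each contains both $X_1$ and $X_2$. Writing $\lambda$ for the span of the Lie words containing $X_1$ and $X_2$, we recover \cite[Theorem 2.3]{AHNRS}:
$$
\mathfrak{k}_4=\C Z,\qquad \mathfrak{k}_5=\C Z\oplus[\lambda,\lambda]\oplus s(\p_4).
$$

\section{An induced $U\p_m$-module}\label{sec:module}

In this Section, we describe $J_m$ in terms of words.

Adding the linear relations of $\p_m$ for the labels in $\mathcal{T}$, and subtracting those for $\beta$ and $\omega$, we get
\begin{equation}\label{eq:Z}
Z=\sum_{i<j\text{ in }\mathcal{T}}X_{ij}.
\end{equation}
Moreover, $Z=X_{\beta\omega}$ commutes with each term of this sum. Hence
$$
\h=\C Z\oplus s(\p_{m-1})
$$
is the Lie subalgebra generated by all $X_{ij}$ with $i,j\in\mathcal{T}$, and $Z$ is central in it. Consider the module
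$$
M=U\p_m/U\p_m\,\h,
$$
and let $v\in M$ be the class of $1$. By \eqref{eq:PBW} and the centrality of $Z$ in $\h$,
\begin{equation}\label{eq:Uh}
U\p_m\,\h=U\f\,Z\oplus U\p_m\,s(\p_{m-1}).
\end{equation}
The words which do not end in $Z$ are the $w_{a,\kappa}$, with $\kappa$ arbitrary. So the vectors $w_{a,\kappa}v$ form a basis of $M$.

\begin{Lemma}\label{lem:insert}
For any word $w$, the space $U\p_m\,wv$ lies in the span of the vectors $w'v$, where $w'$ is obtained from $w$ by inserting letters.
\end{Lemma}

\begin{proof}
It suffices to check this for the action of generators. It is clear for the letters. For $i,j\in\mathcal{T}$, we have $X_{ij}wv=[X_{ij},w]v$. The derivation $\ad_{X_{ij}}$ kills $Z$ and all $X_k$ with $k\neq i,j$. If $i\neq\alpha$, then $X_{ij}+X_{j\beta}=-\sum_{k\neq i,j,\beta}X_{jk}$ commutes with $X_i$, so
$$
[X_{ij},X_i]=[X_i,X_{j\beta}],
$$
and likewise with $i$ and $j$ exchanged. Here $X_{j\beta}$ is either a letter or $X_{\alpha\beta}=-Z-\sum_kX_k$. In all cases, $\ad_{X_{ij}}$ only inserts letters.
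\end{proof}

An \emph{ascent} in a word is an occurrence of $X_i$ somewhere to the left of $X_j$, with $i<j$. A word is \emph{admissible} if it has no ascent and does not end in $Z$, that is, if it equals $w_{a,\kappa}$ with $\kappa$ non-decreasing. Let $I_m\subset U\f$ be the span of the non-admissible words.

\begin{Prop}\label{prop:J}
We have $J_m=I_m\oplus U\p_m\,s(\p_{m-1})$.
\end{Prop}

\begin{proof}
The right-hand side is clearly contained in $J_m$. Conversely, let $i<j$. By Lemma \ref{lem:insert}, the space
$$
(X_i)(X_j)\,v=U\p_m\,X_i\,U\p_m\,X_j\,M
$$
lies in the span of the vectors $wv$ in which $w$ has $X_i$ to the left of $X_j$. Hence $J_mv\subset I_mv$, that is, $J_m\subset I_m+U\p_m\,\h$. We conclude by \eqref{eq:Uh}, since $U\f\,Z\subset I_m$.
\end{proof}

\section{Polylogarithms}\label{sec:polylogs}

In this Section, we show that polylogs are, up to sign, the coordinates of the $M$-valued series $Gv$.

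\begin{Prop}\label{prop:series}
With the sum taken over all $N\geq0$, all $a$ and all maps $\kappa$,
$$
Gv=\sum_{a,\kappa}(-1)^NL_{a,\kappa}\;w_{a,\kappa}v.
$$
\end{Prop}

\begin{proof}
Write $Gv=\sum_{k\geq0}F_k$, where $F_k$ collects the terms of \emph{order} $k$, meaning that the exponent of $x_n$ is $k$ (logarithms are not counted). We express 1-forms in the basis $d\log x_1,\dots,d\log x_n$, so that $d$ preserves the order. Each $z_j-z_i$ with $i,j\in\mathcal{T}$ is $x_n$ times a polynomial in the other variables. Therefore $\Omega_0$ has order zero, and by \eqref{eq:Z} its $d\log x_n$-component is $Z$. The rest of $\Omega$ has positive order:
$$
\Omega-\Omega_0=-\sum_{i=1}^n\sum_{r\geq1}z_i^r\,X_i\,d\log z_i.
$$

In order zero, the KZ equation reads $dF_0=\Omega_0F_0$. Since $\Omega_0v=0$, the series $F_0-v$ solves the same equation, and it has constant term zero. If it were nonzero, its component of lowest degree in $M$ would be killed by $d$, and so would be a nonzero constant. Hence $F_0=v$.

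In order $k\geq1$, the $d\log x_n$-component of the KZ equation is
$$
\Bigl(x_n\frac{\partial}{\partial x_n}-Z\Bigr)F_k=-\sum_{j=0}^{k-1}\sum_{i=1}^nz_i^{k-j}X_iF_j.
$$
On series of order $k$, the operator on the left is $k-Z+\partial/\partial(\log x_n)$. It is injective, as one sees by looking at the lowest degree in $M$, and there at the highest power of $\log x_n$. By induction on $k$, it follows that $F_k$ contains no logarithms, and that
$$
F_k=-(k-Z)^{-1}\sum_{j=0}^{k-1}\sum_{i=1}^nz_i^{k-j}X_iF_j.
$$
Iterating this formula down to $F_0=v$, we obtain
\begin{multline*}
Gv=\sum_{N\geq0}(-1)^N\sum_\kappa\ \sum_{0<k_1<\dots<k_N}z_{\kappa(1)}^{k_1}z_{\kappa(2)}^{k_2-k_1}\cdots z_{\kappa(N)}^{k_N-k_{N-1}}\\
\times(k_N-Z)^{-1}X_{\kappa(N)}\cdots(k_1-Z)^{-1}X_{\kappa(1)}\,v.
\end{multline*}
It remains to substitute $(k_r-Z)^{-1}=\sum_{a_r\geq1}Z^{a_r-1}/k_r^{a_r}$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{th:kernel} and \ref{th:formula}]
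For $u\in U\p_m$, let $l(u)$ be $(-1)^N$ times the coordinate of $uv$ along the basis vector $w_{a,\kappa}v$. Proposition \ref{prop:series} says that $\iota(l)=L_{a,\kappa}$. Hence $l_{a,\kappa}$ exists and equals $l$, which is Theorem \ref{th:formula}. As $\kappa$ runs through the non-decreasing maps, $w_{a,\kappa}$ runs through the admissible words. So the joint kernel is $I_m\oplus U\p_m\,s(\p_{m-1})$, and this is $J_m$ by Proposition \ref{prop:J}.
\end{proof}

\section{Polylogs and Lie words}\label{sec:lie}

In this Section, we prove Theorem \ref{th:lie}. By Proposition \ref{prop:J}, we have $\mathfrak{k}_m=(\f\cap I_m)\oplus s(\p_{m-1})$, so we only need to find $\f\cap I_m$.

Let $K\subset I_m$ be the span of the words with an ascent; it is a two-sided ideal of $U\f$. If $p$ and $q$ are linked, then both $pq$ and $qp$ lie in $K$. Thus $\mathfrak{r}_m\subset K$. Also, $\mathfrak{r}_m$ is a Lie ideal of $\f$ by the Jacobi identity, because linked Lie words remain linked when one of them is bracketed with a letter.

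\subsection{A normal form}

We call $\ad_Z^k(X_i)$, $k\geq0$, a \emph{block of index $i$}. The Lie subalgebra generated by the blocks is stable under $\ad_Z$. Hence $\f$ is spanned by $Z$ and by iterated brackets of blocks. A nonempty product of blocks in $U\f$ is \emph{descending} if its indices weakly decrease from left to right.

\begin{Lemma}\label{lem:indep}
The descending products are linearly independent modulo $I_m$.
\end{Lemma}

\begin{proof}
Order the words of each length lexicographically, with $Z>X_n>\dots>X_1$. The largest word in $\ad_Z^{k_1}(X_{i_1})\cdots\ad_Z^{k_N}(X_{i_N})$ is $Z^{k_1}X_{i_1}\cdots Z^{k_N}X_{i_N}$. For descending products, these words are admissible and pairwise distinct. So every nontrivial linear combination contains an admissible word with nonzero coefficient.
\end{proof}

A product or bracket of blocks is \emph{mixed} if it involves at least two indices. Write a mixed descending product as $P=c_r\cdots c_1\,b_1\cdots b_t$, where $b_1,\dots,b_t$ are all its blocks of the lowest index, and put
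\begin{equation}\label{eq:bracket}
[P]=(-\ad_{b_t})\cdots(-\ad_{b_2})\,\ad_{c_r}\cdots\ad_{c_1}(b_1)\ \in\f.
\end{equation}
When the commutators in \eqref{eq:bracket} are expanded, one term is $P$, and every other term has some $b$ to the left of some $c$. Therefore,
\begin{equation}\label{eq:lead}
[P]\equiv P\pmod K.
\end{equation}

\begin{Lemma}\label{lem:span}
Modulo $\mathfrak{r}_m$, every mixed bracket of blocks is a linear combination of the elements $[P]$.
\end{Lemma}

\begin{proof}
Let $i$ be the lowest index in the given bracket. Call a block \emph{low} if its index is $i$, and \emph{high} if its index is larger. In the Lie algebra generated by low and high blocks, consider the ideal generated by the $[c,b]$ with $c$ high and $b$ low. Modulo this ideal, the two kinds of blocks commute, so our bracket vanishes. It is therefore a linear combination of elements
\begin{equation}\label{eq:element}
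\ad_{g_1}\cdots\ad_{g_h}[c_1,b_1],
\end{equation}
where $c_1$ is high, $b_1$ is low, and each $g$ is a high or low block.

Each operator in \eqref{eq:element} acts on a Lie word $q$ which contains $X_i$ and some $X_j$ with $j>i$. For such $q$, we have two rules modulo $\mathfrak{r}_m$:
\begin{itemize}
\item[(i)] If $c$ is high and $b$ is low, then $[c,b]$ and $q$ are linked, so $\ad_c\,\ad_b\,q\equiv\ad_b\,\ad_c\,q$.
\item[(ii)] If $c$ is high and has index less than $j$, then $c$ and $q$ are linked, so $\ad_c\,q\equiv0$.
\end{itemize}
Since $\mathfrak{r}_m$ is an ideal, we may apply them at any position in \eqref{eq:element}. By (i), we can move all operators with low blocks to the left, which gives
$$
\ad_{b_t}\cdots\ad_{b_2}\,\ad_{c_r}\cdots\ad_{c_1}(b_1).
$$
By (ii), this lies in $\mathfrak{r}_m$ unless $P=c_r\cdots c_1\,b_1\cdots b_t$ is descending, and in that case it equals $\pm[P]$.
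\end{proof}

\subsection{Computation of $\mathfrak{k}_m$}

\begin{proof}[Proof of Theorem \ref{th:lie}]
We know that $\C Z\oplus\mathfrak{r}_m\subset\f\cap I_m$; the sum is direct for degree reasons. Conversely, let $u\in\f\cap I_m$. By Lemma \ref{lem:span},
$$
u\equiv u_1+\dots+u_n+\sum_P\gamma_P[P]\pmod{\C Z\oplus\mathfrak{r}_m},
$$
where $u_i$ is a Lie polynomial in blocks of index $i$, $\gamma_P\in\C$, and $P$ runs through the mixed descending products. By \eqref{eq:lead},
$$
u_1+\dots+u_n+\sum_P\gamma_PP\in I_m.
$$
Each $u_i$ expands into products of blocks of the single index $i$, and these are descending. Lemma \ref{lem:indep} now shows that all $u_i$ and all $\gamma_P$ vanish. Thus $\f\cap I_m=\C Z\oplus\mathfrak{r}_m$.
\end{proof}

\begin{Rem}
The proof also describes the quotient:
$$
\p_m/\mathfrak{k}_m\cong\bigoplus_{i=1}^n\f(\ad_Z^kX_i;\ k\geq0)\ \oplus\ \bigoplus_P\C\,[P]
$$
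as graded vector spaces, where the Lie algebras in the first sum are free by Lemma \ref{lem:indep}. For $m=5$, the elements $[P]$ form a basis of $\lambda/[\lambda,\lambda]$. Counting them, with variables $t_0,t_1,t_2$ for $Z,X_1,X_2$, gives the Poincar\'e series
$$
\frac{t_1t_2}{(1-t_0-t_1)(1-t_0-t_2)}
$$
found in \cite[Section 6]{AHNRS}.
\end{Rem}

\begin{Rem}
Rule (ii) of Lemma \ref{lem:span} is vacuous for $m=5$. Its first instance is $[X_2,[X_3,X_1]]\in\mathfrak{k}_6$.
\end{Rem}

\end{document}
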